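\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\nb{{\mathbf n}}
\def\CA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CL{{\mathcal L}}
\def\CS{{\mathcal S}}
\def\CV{{\mathcal V}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Factorial moments and difference equations]
{Factorial moments and difference equations for discrete orthogonal
polynomials of two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xu's classification of the equations
$$
 \sum_{i,j=1}^2 A_{i,j}(x)\Delta_i\nabla_j u+\sum_{i=1}^2 B_i(x)\Delta_i u
 =\lambda u
$$
whose polynomial solutions are orthogonal on a lattice set. Passing from the
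weight function to its factorial moments reduces the compatibility conditions
to one identity, $p_1(x_1)q_2(x_2)=p_2(x_2)q_1(x_1)$, between polynomials of
degree at most one. Separation of variables then gives the Hahn equation, the
Krawtchouk equation and six equations of product type.
\end{abstract}

\maketitle

\section{Introduction}

The Hahn, Meixner, Krawtchouk and Charlier polynomials each satisfy an equation
$$
  A(t)\Delta\nabla u+B(t)\Delta u=\lambda u,
$$
in which $\Delta u(t)=u(t+1)-u(t)$ and $\nabla u(t)=u(t)-u(t-1)$; see
\cite{NSU}. For functions of $x=(x_1,x_2)$, let $\Delta_i$ and $\nabla_i$ be
the same differences in the direction of the unit vector $e_i$. Xu \cite{X}
asked when the equation
\begin{equation}\label{eq:D}
 \CD u:=\sum_{i,j=1}^2 A_{i,j}\Delta_i\nabla_j u+\sum_{i=1}^2 B_i\Delta_i u
 =\lambda u,
\end{equation}
with polynomial coefficients, has polynomial solutions that are orthogonal for
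the form $\CL(fg)$, where
$$
  \CL(f)=\sum_{x\in V}f(x)W(x),\qquad V\subset\ZZ^2 .
$$
This is the discrete counterpart of the problem solved by Krall and Sheffer
\cite{KS} for differential equations. Xu works under the restrictions
\begin{equation}\label{eq:H}
 \deg(A_{1,2}-A_{2,1})\le 1
 \qquad\hbox{and}\qquad A_{i,j}(x)=0\ \hbox{ when } x_j=0 .
\end{equation}
His main result \cite[Corollary 3.8 and Section 4]{X}, in terms recalled below,
is as follows. If the equation is admissible, $W\CD$ is self-adjoint and $W$ is
consistent with $\CD$, then the polynomial solutions are orthogonal, and eight
equations arise: those of the Hahn and the Krawtchouk polynomials of two
variables, and those of the six products of Meixner, Krawtchouk and Charlier
polynomials.

In \cite{X} the list is found by solving a nonlinear compatibility condition
with computer algebra, and its completeness is asserted with some reservation.
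The simplest earlier proof known to us is that of Iliev and Xu \cite{IX}, who
treat positive weights in any number of variables. They express the ratios of
$W$ at neighboring points through the coefficients and multiply these ratios
around the triangles and the squares of the lattice \cite[Corollary 2.3]{IX}.
This gives relations on $V$ between products of three and of four quadratic
polynomials, which are regarded as polynomial identities and solved by equating
coefficients.

Our purpose is to give a proof with no such system to solve. We work with the
factorial moments of $W$ instead of its values. Consistency gives three
two-term relations among three neighboring moments, and eliminating the moments
leaves one identity whose variables are already separated. This is
Theorem~\ref{thm:key}, the new step of the paper. It covers quadratic and
linear eigenvalues together. Since the identity has degree two, it need only be
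checked at six points, so that $V$ may be small and of any shape, and $W$ may
change sign.

The other ingredients are known, and we include their short proofs. The notion
of consistency and the argument for orthogonality are from \cite{X}. Our
treatment of admissibility follows \cite[Theorem 3.7]{IX}, and the relations
\eqref{eq:balance}, used for the weights, are those of
\cite[Proposition 2.2]{IX}. Recurrences for moments were used in the
differential case in \cite{KS}. In one discrete variable it is standard to read
the Pearson equation as a condition on a functional \cite{GMS} and to compute
with falling factorials \cite{DM}, \cite[Section 4]{IX}.

Section 2 fixes the setting and describes the admissible equations. Section 3
proves the orthogonality and the separated identity. The classification,
Theorem~\ref{thm:main}, is read off in Section 4, where the weights are also
identified.

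\section{Preliminaries and admissible equations}

\subsection{Discrete orthogonal polynomials}

Let $\Pi_n$ be the space of real polynomials in $x$ of degree at most $n$, with
$\Pi_{-1}=0$. Write $\Pi_n(V)$ for its restriction to $V$ and $\RR[V]$ for the
union of these restrictions. Put
$$
 r_n=\dim\Pi_n(V)-\dim\Pi_{n-1}(V),\qquad \nb=\sup\{n:r_n>0\}\le\infty .
$$
Since $r_n=0$ implies $r_{n+1}=0$, we have $r_n>0$ for $0\le n\le\nb$. We
assume throughout that \emph{$V$ has at least seven points and no nonzero
element of $\Pi_2$ vanishes on $V$}. Both conditions follow from the standing
assumption of \cite[Section 2.1]{X}. They give $\nb\ge3$.

A \emph{weight function} $W$ is real, nonzero on $V$ and zero elsewhere; the
sum $\CL(f)$ converges absolutely for every polynomial $f$; and the form
$\CL(fg)$ is nondegenerate on $\RR[V]$. The space $\CV_n$ of orthogonal
polynomials of degree $n$ is the orthogonal complement of $\Pi_{n-1}(V)$ in
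$\Pi_n(V)$. Nondegeneracy is automatic if $V$ is finite or $W>0$. In general it
is implied by the equality $\dim\CV_n=r_n$ that is part of the setting of
\cite{X}, since a nonzero $f\in\Pi_n(V)$ orthogonal to all polynomials would
give $\dim\CV_{n+1}>r_{n+1}$.

We write $|x|=x_1+x_2$ and order $\NN_0^2$ componentwise. A set
$V\subset\NN_0^2$ is a \emph{lower set} if $0\le y\le x\in V$ implies $y\in V$.
The falling factorials
$$
  m_\mu(x)=\prod_{i=1}^2x_i(x_i-1)\cdots(x_i-\mu_i+1),\qquad\mu\in\NN_0^2,
$$
satisfy
\begin{equation}\label{eq:fall}
  x_i\,m_\mu(\cdot-e_i)=(x_i-\mu_i)m_\mu=m_{\mu+e_i},
  \qquad\hbox{hence}\qquad x_i\nabla_i m_\mu=\mu_i m_\mu .
\end{equation}
In particular,
\begin{equation}\label{eq:ideal}
  m_\mu\Pi_k=\operatorname{span}\{m_\nu:\ \nu\ge\mu,\ |\nu|\le|\mu|+k\}.
\end{equation}

\subsection{Admissible difference equations}

\begin{definition}
The equation \eqref{eq:D} is admissible if there are distinct numbers
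$\lambda_n$, $0\le n\le\nb$, such that each space
$E_n=\{u\in\Pi_n:\CD u=\lambda_nu\}$ contains $r_n$ polynomials whose
restrictions to $V$ are linearly independent modulo $\Pi_{n-1}(V)$.
\end{definition}

This restates \cite[Definition 2.2]{X}, where $\lambda_n$ is required to have
$r_n$ independent solutions of degree $n$ and none of lower degree.

\begin{proposition}\label{prop:adm}
Let $A_{1,2}-A_{2,1}\in\Pi_1$. Then \eqref{eq:D} is admissible exactly when,
for some real $a$ and $b$,
\begin{equation}\label{eq:lead}
  A_{i,j}-ax_ix_j\in\Pi_1,\qquad B_i-bx_i\in\Pi_0,
\end{equation}
and $\theta_k:=ak+b\ne0$ for the integers $0\le k\le2\nb-2$. In that case
$\lambda_n=n\theta_{n-1}$ and $\Pi_n=E_n\oplus\Pi_{n-1}$ for $n\le\nb$.
\end{proposition}

\begin{proof}
Let the equation be admissible and let $n\le2$. Restriction to $V$ is injective
on $\Pi_n$, so $E_0,\dots,E_n$ span $\Pi_n$ and
$(\CD-\lambda_n)\Pi_n\subset\Pi_{n-1}$. Since
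$$
 \CD x_i=B_i,\qquad
 \CD(x_ix_j)=A_{i,j}+A_{j,i}+x_iB_j+x_jB_i+\delta_{i,j}B_i,
$$
we get \eqref{eq:lead} with $b=\lambda_1$ and $2a=\lambda_2-2b$.

Now assume only \eqref{eq:lead}. Differences act on leading terms as
derivatives do, so Euler's identity gives
$(\CD-n\theta_{n-1})\Pi_n\subset\Pi_{n-1}$ for every $n$. The only possible
value of $\lambda_n$ is therefore $n\theta_{n-1}$. For these values
$\lambda_n-\lambda_m=(n-m)\theta_{n+m-1}$, so they are distinct exactly under
the stated condition. When they are distinct, $\CD-\lambda_n$ is invertible on
$\Pi_{n-1}$. Then $\Pi_n=E_n\oplus\Pi_{n-1}$, which implies admissibility.
\end{proof}

The further condition on constant terms in \cite[Theorem 2.5]{X} is not needed;
it holds trivially under \eqref{eq:H}. By Proposition~\ref{prop:adm}, an
admissible equation that satisfies \eqref{eq:H} has the form
\begin{equation}\label{eq:form}
  A_{i,j}=x_j(p_i+c_i\delta_{i,j}),\qquad p_i=ax_i+l_i,\qquad B_i=bx_i+s_i,
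\end{equation}
with constants $c_i,l_i,s_i$. We set
\begin{equation}\label{eq:beta}
  q_i=(b+c_i)x_i+s_i,\qquad \beta_i=A_{i,1}+A_{i,2}+B_i=|x|\,p_i+q_i .
\end{equation}
Note that $p_i$ and $q_i$ depend on $x_i$ alone.

\section{Consistency and the weight function}

\subsection{Weight function and orthogonality}

Define
$$
 \CA_ig=A_{i,1}\nabla_1g+A_{i,2}\nabla_2g+B_ig,\qquad
 \CC g=A_{1,2}\,g(\cdot-e_2)-A_{2,1}\,g(\cdot-e_1),
$$
so that $\CD=\CA_1\Delta_1+\CA_2\Delta_2$.

\begin{definition}[{\cite[Definition 3.6]{X}}]
We call $W$ consistent with $\CD$ when
$\CL(\CA_1g)=\CL(\CA_2g)=\CL(\CC g)=0$ for every polynomial $g$.
\end{definition}

\begin{theorem}\label{thm:orth}
If $W$ is consistent with $\CD$, then $\CL(v\CD u)=\CL(u\CD v)$ for all
polynomials $u,v$. If, moreover, \eqref{eq:D} is admissible and \eqref{eq:H}
holds, then for $n\le\nb$ the form is nondegenerate on $\Pi_n(V)$ and $E_n$
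restricts onto $\CV_n$.
\end{theorem}

\begin{proof}
The rule $\nabla_j(vg)=v\nabla_jg+(g\Delta_jv)(\cdot-e_j)$ gives
$$
 \sum_i\CA_i(v\Delta_iu)
   =v\CD u+\sum_{i,j}A_{i,j}\,(\Delta_iu\,\Delta_jv)(\cdot-e_j).
$$
Exchanging $u$ and $v$ and subtracting, we obtain
$$
 v\CD u-u\CD v=\sum_i\CA_i(v\Delta_iu-u\Delta_iv)
    -\CC(\Delta_1u\,\Delta_2v-\Delta_2u\,\Delta_1v),
$$
and $\CL$ annihilates the right side.

In the admissible case the spaces $E_k$ are therefore mutually orthogonal. They
span $\RR[V]$, and those with $k\le n$ span $\Pi_n(V)$. Hence an element of
$\Pi_n(V)$ that is orthogonal to $\Pi_n(V)$ is orthogonal to $\RR[V]$, and is
zero. Finally $E_n|_V\subset\CV_n$, and equality holds because
$\Pi_n(V)=E_n|_V+\Pi_{n-1}(V)$ and $\CV_n\cap\Pi_{n-1}(V)=0$.
\end{proof}

\subsection{A separated condition for consistency}

\begin{theorem}\label{thm:key}
Let \eqref{eq:D} be admissible and satisfy \eqref{eq:H}, and let $W$ be
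consistent with $\CD$. Then $s_1s_2\ne0$ and
\begin{equation}\label{eq:key}
   p_1q_2=p_2q_1 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:fall} and \eqref{eq:form},
$\CA_im_\mu=(|\mu|p_i+c_i\mu_i+B_i)\,m_\mu$. The factor in parentheses is an
affine function of $x_i$, with slope $\theta_{|\mu|}$ and with value
$\beta_i(\mu)$ at $x_i=\mu_i$. Thus
$$
  \CA_im_\mu=\theta_{|\mu|}m_{\mu+e_i}+\beta_i(\mu)m_\mu .
$$
Likewise,
$$
  \CC m_\mu=p_1m_{\mu+e_2}-p_2m_{\mu+e_1}
           =p_1(\mu)m_{\mu+e_2}-p_2(\mu)m_{\mu+e_1},
$$
because $p_i=p_i(\mu)+a(x_i-\mu_i)$ and the two terms $a\,m_{\mu+e_1+e_2}$
cancel. For the factorial moments $F_\mu=\CL(m_\mu)$, consistency therefore
says that
\begin{equation}\label{eq:mom}
  \theta_{|\mu|}F_{\mu+e_i}=-\beta_i(\mu)F_\mu\quad(i=1,2),\qquad
  p_1(\mu)F_{\mu+e_2}=p_2(\mu)F_{\mu+e_1}.
\end{equation}

We claim that $F_\mu\ne0$ for $|\mu|\le2$. Since $\nb\ge3$, none of
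$\theta_0,\dots,\theta_3$ is zero. So $F_\mu=0$ would give $F_\nu=0$ for all
$\nu\ge\mu$ with $|\nu|\le4$. By \eqref{eq:ideal}, $m_\mu$ would be orthogonal
to $\Pi_2$, and by Theorem~\ref{thm:orth} it would vanish on $V$. This
contradicts our assumption on $V$.

Multiply the last relation in \eqref{eq:mom} by $\theta_{|\mu|}$, insert the
first two and cancel $F_\mu$. It follows that the polynomial
$$
  p_1\beta_2-p_2\beta_1=p_1q_2-p_2q_1
$$
vanishes at the six points $\mu\in\NN_0^2$ with $|\mu|\le2$. As it lies in
$\Pi_2$, it is zero. Finally, \eqref{eq:mom} at $\mu=0$ gives
$s_iF_0=-\theta_0F_{e_i}\ne0$.
\end{proof}

\subsection{Self-adjoint equations}

This subsection is needed only for the converse and for the weights. As in
\cite[(3.1)]{X}, $W\CD$ is called \emph{self-adjoint} if
$WB_i=\Delta_1(WA_{i,1})+\Delta_2(WA_{i,2})$ on $V$ for $i=1,2$. Put
$w_i(x)=(x_i+1)W(x+e_i)$. For coefficients of the form \eqref{eq:form} we have
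$(WA_{i,j})(\cdot+e_j)=\bigl(p_i+(a+c_i)\delta_{i,j}\bigr)w_j$, so
self-adjointness reads
\begin{equation}\label{eq:pearson}
   p_i(w_1+w_2)+(a+c_i)w_i=\beta_iW\quad\hbox{on }V,\qquad i=1,2 .
\end{equation}

\begin{proposition}\label{prop:balance}
Let $V$ be a lower set and let \eqref{eq:form} hold. If
\begin{equation}\label{eq:balance}
   p_1w_2=p_2w_1\quad\hbox{and}\quad (p_1+p_2+a+c_i)w_i=\beta_iW\quad(i=1,2)
\end{equation}
on $V$, then $W\CD$ is self-adjoint and $W$ is consistent with $\CD$. If $V$ is
finite, consistency implies \eqref{eq:balance}.
\end{proposition}

\begin{proof}
When $p_1w_2=p_2w_1$, the remaining relations in \eqref{eq:balance} are the
same as \eqref{eq:pearson}. Shifting the summation index gives
\begin{align*}
 \CL(\CA_ig)&=\sum_V g\,\bigl[\beta_iW-p_i(w_1+w_2)-(a+c_i)w_i\bigr],\\
 \CL(\CC g)&=\sum_V g\,\bigl[p_1w_2-p_2w_1\bigr].
\end{align*}
There are no boundary terms, since $x\in V$ and $x-e_j\notin V$ force $x_j=0$,
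hence $A_{i,j}(x)=0$. Both assertions follow, the second because every function
on a finite set is the restriction of a polynomial.
\end{proof}

\section{Difference equations and orthogonal polynomials}

\subsection{Equations of one variable}

Let $(t)_k=t(t+1)\cdots(t+k-1)$. The operators
$$
   \CD_{\rho,s}=(1-\rho)t\,\Delta\nabla+(s-t)\Delta,\qquad \rho\ne1,\ s\ne0,
$$
have the eigenvalues $-n$ and are of three types \cite{NSU}. For each we list
the eigenfunctions, the weight $\omega$ and the classical range of parameters.

\medskip\noindent
{\bf Charlier:} $\rho=0$. The polynomials are $C_n(t;s)$, and
$\omega(t)=s^t/t!$ on $\NN_0$. Classically $s>0$.

\medskip\noindent
{\bf Krawtchouk:} $\rho\ne0$ and $N=s/\rho$ is a positive integer. The
polynomials are $K_n(t;\rho,N)$, and
$\omega(t)=\binom Nt\rho^t(1-\rho)^{N-t}$ on $\{0,\dots,N\}$. Classically
$0<\rho<1$.

\medskip\noindent
{\bf Meixner:} all other cases. With $\gamma=-s/\rho$ and $z=\rho/(\rho-1)$,
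the polynomials are $M_n(t;\gamma,z)$, and $\omega(t)=(\gamma)_tz^t/t!$ on
$\NN_0$. Classically $\gamma>0$ and $0<z<1$.

\medskip\noindent
Each of these weights, extended by zero, satisfies
\begin{equation}\label{eq:one}
  (1-\rho)(t+1)\,\omega(t+1)=(s-\rho t)\,\omega(t).
\end{equation}

\subsection{The eight equations}

The parameters in the following equations are real numbers. With each equation
we give its classical weight. We write $x_3=N-|x|$ and, for a positive integer
$N$, $T_N=\{x\in\NN_0^2:|x|\le N\}$.

\medskip\noindent
{\bf Hahn equation.} With $|\alpha|=\alpha_1+\alpha_2+\alpha_3$,
\begin{equation}\label{eq:hahn}
  A_{i,j}=x_j\bigl[(N+|\alpha|)\delta_{i,j}-x_i-\alpha_i\bigr],\qquad
  B_i=N\alpha_i-|\alpha|x_i,
\end{equation}
and $\lambda_n=-n(n+|\alpha|-1)$. This is \cite[(4.1)]{X} with
$\alpha_k=\sigma_k+1$. The classical weight is
$\prod_{k=1}^3(\alpha_k)_{x_k}/x_k!$ on $T_N$, where all $\alpha_k>0$.

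\medskip\noindent
{\bf Krawtchouk equation.} Here
\begin{equation}\label{eq:kraw}
  A_{i,j}=x_j(\delta_{i,j}-\rho_i),\qquad B_i=N\rho_i-x_i,
\end{equation}
and $\lambda_n=-n$. With $\rho_3=1-\rho_1-\rho_2$, the classical weight is
$\prod_{k=1}^3\rho_k^{x_k}/x_k!$ on $T_N$, where all $\rho_k>0$.

\medskip\noindent
{\bf Product equations.} Here
\begin{equation}\label{eq:prod}
  A_{i,j}=(1-\rho_i)x_i\delta_{i,j},\qquad B_i=s_i-x_i,\qquad
  \rho_i\ne1,\ s_i\ne0,
\end{equation}
and $\lambda_n=-n$. Thus $\CD$ is the sum of $\CD_{\rho_1,s_1}$ in $x_1$ and
$\CD_{\rho_2,s_2}$ in $x_2$. The three types give six equations, up to the
order of the variables. The classical weight is the product
$\omega_1(x_1)\omega_2(x_2)$ of two classical weights.

\begin{theorem}\label{thm:main}
Let \eqref{eq:D} be admissible and satisfy \eqref{eq:H}, and let $W$ be
consistent with $\CD$. Then, for $0\le n\le\nb$, the solutions in $\Pi_n$ of
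$\CD u=\lambda_nu$ give exactly the space $\CV_n$ of orthogonal polynomials on
$V$. Up to a nonzero constant factor, the equation is one of the eight
equations \eqref{eq:hahn}, \eqref{eq:kraw}, \eqref{eq:prod}.

Conversely, for each classical weight $W$ above, the corresponding equation is
admissible, $W\CD$ is self-adjoint and $W$ is consistent with $\CD$.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:orth}. By Theorem~\ref{thm:key},
$p_1q_2=p_2q_1$ and $q_i(0)=s_i\ne0$. So the polynomials $p_1$ and $p_2$ are
both nonzero or both zero. Recall that $b=\theta_0\ne0$.

\medskip\noindent
{\bf Case 1: $p_1,p_2\ne0$.} The function $q_1/p_1=q_2/p_2$ depends on neither
variable. Call it $-N$. Then
$$
   s_i=-Nl_i,\qquad c_1=c_2=-b-aN,\qquad \beta_i=(|x|-N)\,p_i .
$$
If $a\ne0$, scale $\CD$ so that $a=-1$, and define $\alpha$ by $l_i=-\alpha_i$
and $b=-|\alpha|$. This is \eqref{eq:hahn}. If $a=0$, scale $\CD$ so that
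$b=-1$, and put $l_i=-\rho_i$. This is \eqref{eq:kraw}.

\medskip\noindent
{\bf Case 2: $p_1=p_2=0$.} Scale $\CD$ so that $b=-1$, and put $c_i=1-\rho_i$.
If $c_i$ were zero, then $\CL(B_ig)=\CL(\CA_ig)=0$ for all $g$, and $B_i$ would
vanish on $V$. This is excluded, so we have \eqref{eq:prod}.

\medskip
For the converse, the classical parameters give $a\le0$ and $b<0$, so the
equation is admissible by Proposition~\ref{prop:adm}. For \eqref{eq:hahn},
\eqref{eq:kraw} and \eqref{eq:prod}, respectively, the second relation in
\eqref{eq:balance} reads
\begin{gather*}
 (x_3+\alpha_3-1)\,w_i=(x_i+\alpha_i)\,x_3W,\qquad
 \rho_3\,w_i=\rho_i\,x_3W,\\
 (1-\rho_i)\,w_i=(s_i-\rho_ix_i)\,W .
\end{gather*}
The first two give the ratios $W(x+e_i)/W(x)$ of the stated weights when
$x_3\ge1$, and both sides vanish when $x_3=0$. The third is \eqref{eq:one}.
Also $p_1w_2=p_2w_1$, because $w_i/p_i$ does not depend on $i$ in the first two
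cases and $p_i=0$ in the third. Proposition~\ref{prop:balance} completes the
proof.
\end{proof}

Thus the classical polynomials solve these equations, with no further
computation. For the two classical weights on $T_N$, a basis of $\CV_n$ is
known \cite{KM,Tr} to be given by
\begin{gather*}
 Q_l(x_1;\alpha_1-1,\alpha_2+\alpha_3+2m-1,N-m)\,(x_1-N)_m\,
   Q_m(x_2;\alpha_2-1,\alpha_3-1,N-x_1),\\
 K_l(x_1;\rho_1,N-m)\,(x_1-N)_m\,K_m\bigl(x_2;\rho_2/(1-\rho_1),N-x_1\bigr),
\end{gather*}
respectively, where $l+m=n\le N$ and $Q_l$ is the Hahn polynomial of one
variable. Since restriction to $T_N$ is injective on $\Pi_N$, these polynomials
lie in $E_n$. The equations \eqref{eq:prod} are solved by products of the
polynomials of Section 4.1.

\subsection{Uniqueness of the weight function}

The sets considered in \cite[Section 4]{X} are lower sets. Among such sets the
equation determines $V$ and $W$, whether or not its parameters are classical.

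\begin{proposition}\label{prop:unique}
Under the hypotheses of the first part of Theorem~\ref{thm:main}, let $V$ be a
lower set. For $x\in V$, we have $x+e_i\in V$ if and only if $\beta_i(x)\ne0$.
If $V$ is finite or $W\CD$ is self-adjoint, then $W$ is, on $V$, a constant
multiple of
$$
 \frac{(\alpha_1)_{x_1}(\alpha_2)_{x_2}(-N)_{|x|}}
      {x_1!\,x_2!\,(1-N-\alpha_3)_{|x|}},\qquad
 \frac{\rho_1^{x_1}\rho_2^{x_2}(-N)_{|x|}}{x_1!\,x_2!\,(-\rho_3)^{|x|}},\qquad
 \omega_1(x_1)\omega_2(x_2)
$$
for \eqref{eq:hahn}, \eqref{eq:kraw} and \eqref{eq:prod}, respectively.
\end{proposition}

\begin{proof}
For $x\in\NN_0^2$ we have $m_\mu(x)\ne0$ exactly when $x\ge\mu$. So the $m_\mu$
with $\mu\in V$ are independent on $V$, and the others vanish there. In
particular $\nb=\sup_{\mu\in V}|\mu|$, and $\theta_{|\mu|}\ne0$ whenever
$\mu+e_i\in V$. Hence $F_\mu=0$ implies $F_{\mu+e_i}=0$, by \eqref{eq:mom} if
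$\mu+e_i\in V$ and trivially otherwise. By \eqref{eq:ideal} and nondegeneracy,
$F_\mu=0$ thus forces $\mu\notin V$. Therefore $V=\{\mu:F_\mu\ne0\}$, and the
first assertion follows from \eqref{eq:mom}.

For the second it suffices to prove \eqref{eq:balance}. Indeed, if $x$ and
$x+e_i$ lie in $V$, then $\beta_i(x)W(x)\ne0$, so \eqref{eq:balance} determines
$W(x+e_i)/W(x)$, and iteration gives the formulas. For finite $V$ we apply
Proposition~\ref{prop:balance}. Let $V$ be infinite and let \eqref{eq:pearson}
hold. We need only $p_1w_2=p_2w_1$, which is trivial in Case 2. In Case 1,
\eqref{eq:pearson} gives $(a+c_1)(p_1w_2-p_2w_1)=0$, so it remains to exclude
$a+c_1=0$.

Suppose that $a+c_1=0$. As $V$ is infinite, the first assertion shows that
$N\notin\NN_0$ and that $p_1,p_2$ have no common zero in $V$. Then
\eqref{eq:pearson} becomes $w_1+w_2=(|x|-N)W$. Summing over $|x|=n$, we find
$(n+1)S_{n+1}=(n-N)S_n$ for $S_n=\sum_{|x|=n}W(x)$. Hence
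$S_n=W(0)(-N)_n/n!$ has the exact order $n^{-N-1}$, which is impossible because
all moments of $W$ converge absolutely.
\end{proof}

\subsection{Final remarks}

The first part of Theorem~\ref{thm:main} does not use the self-adjointness
assumed in \cite{X}. Its hypothesis of consistency may in turn be replaced by
the symmetry $\CL(v\CD u)=\CL(u\CD v)$ for all polynomials, which is the
starting point of \cite{IX}. To see this, write $\CD u(x)=\sum_hR_h(x)u(x+h)$,
where $h$ runs over $0,\pm e_1,\pm e_2,\pm(e_1-e_2)$. By linearity, symmetry
means that $\CL$ annihilates $\sum_hR_h(x)[G(x,x+h)-G(x+h,x)]$ for every
polynomial $G(x,y)$. Take $G=g(x)\phi(y-x)$, where the polynomial $\phi$ equals
$1$ at one of these seven points, $k$, and $0$ at the others. Then $\CL$
annihilates $\CS_kg:=R_kg-R_{-k}\,g(\cdot-k)$. Since $R_{e_i}=\beta_i$,
$R_{-e_j}=A_{1,j}+A_{2,j}$ and $R_{e_i-e_j}=-A_{i,j}$ for $i\ne j$, we have
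$$
 \CC g=-\CS_{e_1-e_2}\bigl(g(\cdot-e_2)\bigr),\qquad
 \CA_1=\CS_{e_1}-\CC,\qquad \CA_2=\CS_{e_2}+\CC,
$$
and consistency follows.

The number eight counts equations, not families of weights. As Iliev and Xu
discovered, nonclassical parameters give further positive weights, for instance
on rectangles \cite{IX} and on hexagons \cite{IX2}. The paper \cite{IX} also
goes beyond \cite{X} by working in $d$ variables, by deriving the first
restriction in \eqref{eq:H} from its polynomial identities, and by computing
orthonormal bases. We have not reproved those results.

\end{document}
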